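\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Spherically complete extensions of valued skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that a maximal valued skew field need not be spherically complete. More precisely, let $\Gamma$ be a totally ordered abelian group. All valued skew fields with value group $\Gamma$ have a spherically complete immediate extension if and only if $\Gamma$ is cyclic. They all have a spherically complete extension, immediate or not, if and only if $\Gamma$ is archimedean. The obstruction lies in the pure-injective hull of the valuation ring, which may fail to be a bimodule. Finite-dimensional division algebras and ordered skew fields are also considered.
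\end{abstract}
\maketitle
\bigskip

This paper settles the question whether maximal valued skew fields are spherically complete. By Krull \cite{Kru32} and Kaplansky \cite{Kap42}, a commutative valued field is maximal if and only if it is spherically complete, and so it always has a spherically complete immediate extension. Valued skew fields, in the sense of Schilling \cite{Sch50}, also have maximal immediate extensions. Brungs and T\"orner \cite{BrTo90} showed that Kaplansky's theorem fails in the larger class of right chain rings. Sch\"orner \cite{Sch03} showed that it holds, in equal characteristic, for division algebras which are not required to be associative. He recorded the case of skew fields as open \cite[p.~123]{Sch03}, and we know of no later solution.

We show that the answer is negative in every characteristic and for every abelian value group which is not cyclic (Theorem~\ref{T:immediate}). In positive characteristic there are counterexamples of finite dimension over their center (Theorem~\ref{T:dense}). In characteristic zero there is one with value group $\mathbb{R}$ and residue field $\mathbb{C}$ (Example~\ref{E:real}). If the value group is not archimedean the failure is much stronger: we construct a valued skew field which has no spherically complete extension at all, whatever value group and residue skew field are allowed (Theorem~\ref{T:embedding}). The reason is that a Sylvester equation $\alpha x-x\beta=e$, with $v(\alpha)\ne v(\beta)$, has no solution in any valued extension. Both results have analogues for ordered skew fields (Corollary~\ref{C:ordered}).

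These results are related to Couchot's study of the pure-injective hull $\widehat{R}$ of a commutative valuation ring $R$. By \cite[Proposition 1.1]{Cou06}, each element of $\widehat{R}$ is a multiple of an element of $1+P\widehat{R}$, where $P$ is the maximal ideal. We carry this factorization over to the valuation ring of a skew field and use it as an obstruction to a bimodule structure. It forces any left action of $R$ on $\widehat{R}$ to preserve values and to act on leading terms as it does on $R$. On the other hand, pure-injectivity produces solutions of certain equations. In our examples these two facts are incompatible, so $\widehat{R}$ is not even an $R$-bimodule.

A \textbf{valued group} is an abelian group $E$ with a map $v:E\rightarrow\Gamma\cup\{\infty\}$, where $\Gamma$ is totally ordered, such that $v(x-y)\geq\min(v(x),v(y))$ and $v^{-1}(\infty)=\{0\}$. The \textbf{ball} $B(x,\gamma)$ is the set of $y$ with $v(y-x)\geq\gamma$. We say that $E$ is \textbf{spherically complete} if every chain of balls has a common point. A \textbf{valued skew field} is a skew field $D$ whose additive group is valued, $v$ being a homomorphism from $D^{\times}$ onto a totally ordered group, the \textbf{value group}, which we write additively. An \textbf{extension} of $D$ is a valued skew field containing $D$ whose valuation extends $v$. It is \textbf{immediate} if it has the same value group and the same residue skew field, and $D$ is \textbf{maximal} if it has no proper immediate extension. For purity and pure-injective hulls we refer to \cite{War69} and \cite[chapter 7]{JeLe89}.

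From now on $D$ denotes a valued skew field with abelian value group $\Gamma$, $R$ its valuation ring, $P$ the maximal ideal of $R$, and $\widehat{R}$ the pure-injective hull of the right module $R$. Value groups of extensions of $D$ are not assumed to be abelian. We put $w\cdot x=wxw^{-1}$. If $k$ is a field, $k((z^{\Gamma}))$ is the Hahn field, $k[z^{\Gamma}]$ its subring of finite sums, and $k(z^{\Gamma})$ the quotient field of this subring.

\section{The module $\widehat{R}$} \label{S:hull}

An \textbf{immediate $D$-space} is a right vector space $E\supseteq D$ which is a valued group for an extension of $v$ with values in $\Gamma\cup\{\infty\}$, such that $v(xd)=v(x)+v(d)$ for $x\in E$, $d\in D$, and such that each $x\ne 0$ satisfies $v(x-d)>v(x)$ for some $d\in D$. Every immediate extension of $D$ is an example. We write $E_{\geq\gamma}$ and $E_{>\gamma}$ for the sets of elements of value $\geq\gamma$ and $>\gamma$. The first lemma is classical (see \cite{Gra56,Kap42}); we check that commutativity is not needed.

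\begin{lemma} \label{L:exist}
The skew field $D$ has an immediate extension which is maximal, and there exists a spherically complete immediate $D$-space.
\end{lemma}
\textbf{Proof.} Let $E$ be an immediate $D$-space. For each $\gamma$ and each ball of radius $\gamma$, label the classes of this ball modulo $E_{>\gamma}$ bijectively by the elements of $R/P$. Send $x\in E$ to the family of its labels in the balls $B(x,\gamma)$. Two distinct elements $x,x'$ get different labels at $\gamma=v(x-x')$. So $|E|\leq|R/P|^{|\Gamma|}$. By Zorn's lemma there is a maximal immediate extension, and also a maximal immediate $D$-space $E$.

Suppose that a chain $\mathcal{B}$ of balls of $E$ has no common point. Put $E'=E\oplus\omega D$. For $e\in E$ let $f_e:E'\rightarrow E$ be the linear map which fixes $E$ and sends $\omega$ to $e$. Let $x'=(\omega-x)d$ with $x\in E$ and $d\ne 0$, and choose $B\in\mathcal{B}$ with $x\notin B$. If $e,e'\in B$ then $v(e-e')>v(e-x)$. Hence $v(f_e(x'))$ does not depend on $e\in B$, and we take it as $v(x')$. Any finite set of values in $E'$ is computed by a single $f_e$, so this defines a valuation. For $e\in B$ the element $x'-f_e(x')=(\omega-e)d$ has value greater than $v(x')$. Thus $E'$ is an immediate $D$-space, a contradiction. \qed

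\bigskip The next proposition is the noncommutative form of \cite[Proposition 1.1]{Cou06}. The end of its proof follows \cite[Theorem 2.4]{Cou06}.

\begin{proposition} \label{P:hull}
Let $E$ be a spherically complete immediate $D$-space. Then:
\begin{enumerate}
\item Each nonzero $x\in E$ can be written $x=(1+yp)d$, where $y\in E_{\geq 0}$, $p\in P$, $d\in D$ and $v(d)=v(x)$.
\item $E_{\geq 0}$ is a pure-injective hull of $R$.
\end{enumerate}
\end{proposition}
\textbf{Proof.} $(1)$ Choose $d$ with $v(x-d)>v(x)$. If $x=d$ take $y=p=0$. Otherwise choose $p\in P$ with the same value as $xd^{-1}-1$ and put $y=(xd^{-1}-1)p^{-1}$.

$(2)$ Put $M=E_{\geq 0}$. In a matrix over $R$, an entry of least value divides all the others on both sides. So the matrix can be made diagonal by invertible row and column operations. Since $R\cap Mr=Rr$ for each $r\in R$, it follows that $R$ is pure in $M$.

Recall that a subgroup of finite definition of $M$ is the set of $x\in M$ for which a system $x\bar{r}=\bar{y}A$ has a solution $\bar{y}$ in $M$, where $\bar{r}$ is a row and $A$ a matrix over $R$. A module is pure-injective if and only if each family of cosets of such subgroups with the finite intersection property has a common point \cite[chapter 7]{JeLe89}. After diagonalizing $A$, the subgroup is given by finitely many conditions $xr_i\in Ms_i$. So it is zero or a ball. Two balls which meet are comparable, and therefore $M$ is pure-injective.

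By \cite[Proposition 6]{War69}, $M=\widehat{R}\oplus V$ for some submodule $V$. Suppose that $0\ne x\in V$, and write $x=(1+yp)d$ as in $(1)$. If $y_1$ is the component of $y$ in $\widehat{R}$, then $(1+y_1p)d=0$. This is impossible because $v(1+y_1p)=0$ and $d\ne 0$. Hence $V=0$. \qed

\bigskip We identify $\widehat{R}$ with $E_{\geq 0}$. We say that $\widehat{R}$ \textbf{is a bimodule} if it has a left $R$-module structure which commutes with the right one and extends left multiplication on $R$. If $D$ has a spherically complete immediate extension $L$, then we may take $E=L$. In this case $\widehat{R}$ is a ring containing $R$, and in particular a bimodule.

\begin{proposition} \label{P:action}
Assume that $\widehat{R}$ is a bimodule. Then the action of the unit group $R^{\times}$ on $D$ by conjugation extends to an action on $E$ by additive maps such that, for $w\in R^{\times}$ and $x\in E$:
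\begin{enumerate}
\item $w\cdot(xt)=(w\cdot x)t$ if $t\in D$ commutes with $w$;
\item $v(w\cdot x)=v(x)$;
\item $w\cdot x-x\in E_{>0}$ if $x\in E_{\geq 0}$ and $R/P$ is commutative.
\end{enumerate}
\end{proposition}
\textbf{Proof.} Since $E=\widehat{R}\otimes_RD$, the left action of $R$ extends to $E$ and commutes with the right action of $D$. Put $w\cdot x=wxw^{-1}$. Then $(1)$ is clear. Write $x=(1+yp)d$ as in Proposition~\ref{P:hull}. We get
\[w\cdot x=wdw^{-1}+(wy)pdw^{-1}.\]
As $wy\in\widehat{R}$, the last term has value greater than $v(d)$. This gives $(2)$. If $x\in E_{\geq0}$, it also shows that $w\cdot x-x$ is congruent to $wdw^{-1}-d$ modulo $E_{>0}$, whence $(3)$. \qed

\bigskip We shall also need the additive case of the ultrametric fixed point theorem of Prie\ss-Crampe \cite{Pri90}. An endomorphism $\theta$ of a valued group is \textbf{contracting} if $v(\theta x)>v(x)$ for all $x\ne 0$.

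\begin{lemma} \label{L:fixed}
If $\theta$ is a contracting endomorphism of a valued group $E$, then $1-\theta$ is injective. If $E$ is spherically complete, then $1-\theta$ is bijective.
\end{lemma}
\textbf{Proof.} The map $1-\theta$ preserves values, so it is injective. Let $b\in E$ and suppose that $\rho(x)=b-(1-\theta)x$ is never zero. Put $B_x=B(x,v(\rho(x)))$. If $y\in B_x$ then $v(\rho(y))\geq v(\rho(x))$, and so $B_y\subseteq B_x$. Let $y$ be a common point of a maximal chain of balls of the form $B_x$, and put $y'=y+\rho(y)$. Then $y'\in B_y$ and $\rho(y')=\theta\rho(y)$, whence $y\notin B_{y'}$. So $B_{y'}$ is strictly contained in each member of the chain, a contradiction. \qed

\section{Non-archimedean value groups} \label{S:nonarch}

All our examples are skew fields of fractions of skew group rings. We first collect the standard facts about them.

\begin{lemma} \label{L:group}
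Let $K$ be a commutative valued field whose value group is contained in $\Gamma$. Let $G$ be a totally ordered group with an abelian normal subgroup $A$ such that $G/A$ is free abelian of finite rank. Assume that $G$ acts on $K$ by automorphisms preserving $v$, and let $\mu:G\rightarrow\Gamma$ be a homomorphism. Then:
\begin{enumerate}
\item The skew group ring $K[G]$ is an Ore domain, and
\[v\Big(\sum c_ww\Big)=\min_w\big(v(c_w)+\mu(w)\big)\]
extends to a valuation of its skew field of fractions $D$.
\item If $G$ is abelian and $v(w(c)-c)>v(c)$ for all $w\in G$ and $c\in K^{\times}$, then $D^{\times}/(1+P)$ is abelian. In particular $R/P$ is commutative.
\item If $K$ has a $G$-invariant ordering for which its valuation ring is convex, then this ordering extends to $D$ in such a way that $R$ is convex and $0<w<1$ whenever $w>1$ in $G$ and $\mu(w)=0$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} $(1)$ Among the terms of least value of a nonzero $f\in K[G]$, call leading term the term $c_ww$ for which $w$ is least. If $c'_{w'}w'$ is the leading term of $f'$, then the coefficient of $ww'$ in $ff'$ is the sum of $c_w\,w(c'_{w'})$ and of elements of greater value. So $ff'\ne 0$ and $v(ff')=v(f)+v(f')$, and the leading term of $ff'$ lies at $ww'$. The ring $K[A]$ is a directed union of iterated skew Laurent polynomial rings over $K$, and $K[G]$ is an iterated skew Laurent polynomial ring over $K[A]$. Both constructions preserve the class of Ore domains. We put $v(ff'^{-1})=v(f)-v(f')$.

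$(2)$ The inequality $v(ff'-f'f)>v(ff')$ holds when $f$ and $f'$ are single terms, hence for all nonzero $f,f'\in K[G]$. These elements generate $D^{\times}$.

$(3)$ Declare $f$ positive if its leading coefficient is positive. By the convexity assumption and the computation in $(1)$, sums and products of positive elements are positive. The sign of $f$ is not changed by adding an element of greater value. An ordering of an Ore domain extends to its skew field of fractions \cite[chapter VI]{Fuc63}. The last assertion holds because the leading term of $1-w$ is $1$. \qed

\bigskip The following lemma is the obstruction used in this section. It shows that the uniqueness of solutions can prevent their existence.

\begin{lemma} \label{L:four}
Let $G$ be a subgroup of $D^{\times}$ and $t\in D$ an element commuting with $G$. Let $g,a,h,c\in G$ be such that each of $g,a$ commutes with each of $h,c$. Assume that $b,q\in D$ satisfy
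\begin{equation} \label{Eq:relations}
g\cdot b=h\cdot b,\qquad a\cdot b=b,\qquad c\cdot b-b=q-(g\cdot q)t,\qquad a\cdot q\ne q.
\end{equation}
Let $E\supseteq D$ be a right $D$-vector space on which $G$ acts by additive maps which extend conjugation and commute with multiplication by $t$. Put $\theta_w(x)=(w\cdot x)t$. If $1-\theta_g$ and $1-\theta_h$ are injective on $E$, then $b\notin(1-\theta_g)E$.
\end{lemma}
\textbf{Proof.} Suppose that $(1-\theta_g)x=b$. Since $g$ and $h$ commute with $\theta_g$, we have
\[(1-\theta_g)(g\cdot x-h\cdot x)=g\cdot b-h\cdot b=0.\]
So $g\cdot x=h\cdot x$, and therefore $(1-\theta_h)x=b$ too. Since $a$ commutes with $\theta_h$,
\[(1-\theta_h)(a\cdot x-x)=a\cdot b-b=0,\]
whence $a\cdot x=x$. Since $c$ commutes with $\theta_g$,
\[(1-\theta_g)(c\cdot x-x)=c\cdot b-b=(1-\theta_g)q,\]
whence $c\cdot x-x=q$. Finally $a$ commutes with $c$ and fixes $x$, so it fixes $q$. This contradicts (\ref{Eq:relations}). \qed

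\bigskip Now we realize these relations with units of $R$. The use of a product of two groups was suggested by Stallings' example \cite{Sta63} of a finitely generated normal subgroup with infinitely generated homology. The map $\lambda$ below is a specialized Fox derivative.

\begin{proposition} \label{P:construction}
Let $k$ be a field and $\Gamma$ a non-archimedean totally ordered abelian group. There exist a valued skew field $D$ with value group $\Gamma$ and $k\subseteq R$, a central element $0\ne t\in P$, a subgroup $G$ of $R^{\times}$, and elements $g,a,h,c,b,q$ as in Lemma~\ref{L:four}.
\end{proposition}
\textbf{Proof.} Choose $\gamma,\delta\in\Gamma$ with $0<n\gamma<\delta$ for all integers $n\geq 1$. In $F=k(z^{\Gamma})$ put $t=z^{\gamma}$ and $\pi=z^{\delta}$. Let
\begin{align*}
W_1&=\langle g,a\mid [a,g^jag^{-j}]=1\ (j\in\mathbb{Z})\rangle,\\
W_2&=\langle h,c\mid [c,h^jch^{-j}]=1\ (j\in\mathbb{Z})\rangle
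\end{align*}
be two copies of the wreath product $\mathbb{Z}\wr\mathbb{Z}$, and let $G=W_1\times W_2$. We order $W_1$ first by the exponent of $g$, and then lexicographically on the free abelian group with basis $(g^jag^{-j})_{j\in\mathbb{Z}}$. We order $W_2$ in the same way, and $G$ lexicographically. Then $G$ is a totally ordered group in which $g>1$ and $h>1$. It has an abelian normal subgroup with quotient $\mathbb{Z}^2$.

\textsl{Step 1.} The assignment
\[h\mapsto\begin{pmatrix}1&0\\0&t^{-1}\end{pmatrix},\qquad c\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix}\]
respects the relations of $W_2$. So it defines a representation
\[w\mapsto\begin{pmatrix}1&\lambda(w)\\0&\chi(w)\end{pmatrix}\]
with entries in $k[t,t^{-1}]$. Thus $\chi$ is a character and
\begin{equation} \label{Eq:fox}
\lambda(w'w)=\lambda(w)+\lambda(w')\chi(w).
\end{equation}
Let $K_0=F(X_w\mid w\in W_2)$ be a rational function field with the Gauss valuation: the value of a polynomial is the least value of its coefficients. Let $M=\oplus_wFX_w$. We regard $\chi$ and $\lambda$ as $F$-linear forms on $M$, by $X_w\mapsto\chi(w)$ and $X_w\mapsto\lambda(w)$. Put $N=\mathrm{ker}\,\chi$, and let $K=F(N)$ be the subfield of $K_0$ generated by $F$ and $N$. Its value group is $\Gamma$.

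\textsl{Step 2.} We define $F$-automorphisms of $K_0$ by
\[w'(X_w)=X_{w'w}\quad(w'\in W_2),\qquad g(X_w)=X_{wh},\qquad a(X_w)=X_w+\pi\lambda(w).\]
The first two kinds permute the variables, so they preserve $v$. Since $\lambda(w)\in k[t,t^{-1}]$ and $\delta>n\gamma$ for all $n$, we have $v(\pi\lambda(w))>0$. Hence $a$ preserves $v$ too. On $M$, the automorphisms $w'$ and $g$ multiply $\chi$ by nonzero constants, so they map $N$ onto itself. Moreover $a^{\pm1}(n)=n\pm\pi\lambda(n)$ for $n\in N$. Therefore all these automorphisms restrict to automorphisms of $K$.

\textsl{Step 3.} We check that they define an action of $G$ on $K$. It suffices to test the relations on $N$. Clearly $W_2$ acts, and $g$ commutes with $W_2$. By (\ref{Eq:fox}), for $n\in N$ and $w'\in W_2$,
\[\lambda(w'(n))=\lambda(n)+\lambda(w')\chi(n)=\lambda(n).\]
Hence $a$ commutes with $W_2$ on $K$. Again by (\ref{Eq:fox}), $\lambda(wh)=t^{-1}\lambda(w)$, so that $\lambda(g(n))=t^{-1}\lambda(n)$. It follows that
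\[g^jag^{-j}(n)=n+\pi t^j\lambda(n)\qquad(n\in N,\ j\in\mathbb{Z}).\]
These automorphisms translate $N$ by elements of $F$, so they commute with each other.

\textsl{Step 4.} Let $D$ be the skew field of fractions of $K[G]$, valued by Lemma~\ref{L:group} with $\mu=0$. Its value group is $\Gamma$, the field $F$ is central, $G\subseteq R^{\times}$, and conjugation by $G$ induces the given action on $K$. Put
\[b=X_1-tX_h,\qquad q=X_c-X_1.\]
Both lie in $N$, and $\lambda(b)=0$, $\lambda(q)=1$. So $a\cdot b=b$ and $a\cdot q=q+\pi\ne q$. Finally
\begin{gather*}
g\cdot b=X_h-tX_{h^2}=h\cdot b,\\
c\cdot b-b=X_c-tX_{ch}-X_1+tX_h=q-(g\cdot q)t.
\end{gather*}
Thus (\ref{Eq:relations}) holds. \qed

\begin{theorem} \label{T:nonarch}
Let $D$ be the valued skew field of Proposition~\ref{P:construction}. Then:
\begin{enumerate}
\item The equation $x-gxg^{-1}t=b$ has no solution in any extension of $D$.
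\item No extension of $D$ is spherically complete.
\item $\widehat{R}$ is not a bimodule.
\end{enumerate}
\end{theorem}
\textbf{Proof.} Let $L$ be an extension of $D$. The group $G$ acts on $L$ by conjugation, and this action commutes with right multiplication by $t$. Since $v(g)=v(h)=0$, we have
\[v(\theta_g(x))=v(\theta_h(x))=v(x)+v(t)>v(x)\qquad(x\ne 0),\]
even if the value group of $L$ is not abelian. So $\theta_g$ and $\theta_h$ are contracting. Now $(1)$ follows from Lemmas~\ref{L:fixed} and~\ref{L:four}, and $(2)$ follows from $(1)$ and Lemma~\ref{L:fixed}.

If $\widehat{R}$ is a bimodule, Proposition~\ref{P:action} gives an action of $G$ on the spherically complete space $E$ with the same properties. Then $1-\theta_g$ and $1-\theta_h$ are bijective by Lemma~\ref{L:fixed}, which contradicts Lemma~\ref{L:four}. \qed

\begin{remark} \label{R:sylvester}
\textnormal{The equation in $(1)$ is the Sylvester equation $\alpha x-x\beta=e$ with $\alpha=g$, $\beta=gt^{-1}$ and $e=-bgt^{-1}$. Here $v(\alpha)>v(\beta)$. Such an equation is always solvable in a skew field complete for a real valuation (see \cite[Proposition 4.1]{Weh26}). By Cohn \cite{Coh73} it also has a solution in some skew field containing $D$, because $\alpha$ and $\beta$ are transcendental over $k$. So the valuation of $D$ does not extend to that skew field.}
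\end{remark}

\section{Archimedean value groups} \label{S:arch}

In this section $\Gamma$ is a subgroup of $\mathbb{R}$. The phenomenon of Section~\ref{S:nonarch} cannot occur, as the well-known ultrapower construction shows (compare \cite{Dia84}).

\begin{proposition} \label{P:ultra}
The skew field $D$ has a spherically complete extension whose value group is contained in $\mathbb{R}$.
\end{proposition}
\textbf{Proof.} Let $\mathcal{U}$ be a non-principal ultrafilter on the positive integers. For a sequence $x=(x_n)$ in $D$ put $v(x)=\lim_{\mathcal{U}}v(x_n)$. The ring of sequences with $v(x)>-\infty$, modulo the ideal of those with $v(x)=\infty$, is a valued skew field $L$ extending $D$. Since the radii are real, it suffices to find a common point of a decreasing sequence of balls $B(x^{(j)},r_j)$, $j\geq1$. The set
\[S_j=\{n\geq j\mid v(x^{(j)}_n-x^{(i)}_n)>r_i-1/j\ \text{ for all }i\leq j\}\]
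belongs to $\mathcal{U}$, and $S_1$ contains every $n$. Let $j(n)$ be the greatest $j$ with $n\in S_j$, and put $x_n=x_n^{(j(n))}$. If $i\leq j$ and $n\in S_j$, then $v(x_n-x_n^{(i)})>r_i-1/j$. So $x$ lies in all the balls. \qed

\bigskip For immediate extensions there is a second obstruction, which lies in the residue field.

\begin{lemma} \label{L:residue}
Assume that $D^{\times}/(1+P)$ is abelian. Let $s,u\in D^{\times}$ be commuting elements, and let $y,y'\in D$ satisfy
\[s\cdot y=y+1,\qquad u\cdot y=y,\qquad s\cdot y'=y',\qquad u\cdot y'=y'+1.\]
Suppose that there are central elements $y_n,y'_n$ of $D$ $(n\geq 0)$, and a sequence $(\varepsilon_n)$ in $\Gamma$ decreasing to $0$, such that $v(y-y_n)\geq-\varepsilon_n$ and $v(y'-y'_n)\geq-\varepsilon_n$. Then $D$ has no spherically complete immediate extension. If $s,u\in R^{\times}$, then $\widehat{R}$ is not a bimodule.
\end{lemma}
\textbf{Proof.} Suppose that one of the conclusions fails. Then there is a spherically complete immediate $D$-space $E$ on which conjugation by $s$ and by $u$ extend to commuting additive maps $\sigma$ and $\tau$, which preserve $v$ and act trivially on $E_{\geq0}/E_{>0}$. Indeed, if $E$ is a skew field we take conjugation in $E$, and use that $E_{\geq 0}=R+E_{>0}$ and that conjugation is trivial on $R/P$. In the other case we apply Proposition~\ref{P:action}. Put
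\[x_n=y'_0y+\sum_{j<n}(y'_{j+1}-y'_j)(y-y_j)\in D.\]
We have
\[(\sigma-1)x_n=y'_n,\qquad(\tau-1)x_n=0,\qquad v(x_{n+1}-x_n)\geq-2\varepsilon_n.\]
So the balls $B(x_n,-2\varepsilon_n)$ form a chain. Let $x\in E$ be a common point, and put
\[e=(\sigma-1)x-y',\qquad e'=(\tau-1)x.\]
For each $n$ we have $e=(\sigma-1)(x-x_n)+(y'_n-y')$ and $e'=(\tau-1)(x-x_n)$. Hence $v(e)$ and $v(e')$ are at least $-2\varepsilon_n$ for all $n$, that is, $e,e'\in E_{\geq0}$. It follows that $(\sigma-1)e'-(\tau-1)e\in E_{>0}$. But $\sigma$ and $\tau$ commute, so
\[(\sigma-1)e'-(\tau-1)e=(\tau-1)y'=1.\]
This is a contradiction. \qed

\bigskip The elements $y$ and $y'$ are provided by the following lemma.

\begin{lemma} \label{L:series}
Let $k$ be a field with prime field $k_0$, and let $\gamma_1<\gamma_2<\cdots$ be negative elements of $\Gamma$. Let $\xi_n=\alpha_nz^{\gamma_n}$, with $\alpha_n\in k$, be algebraically independent over $k_0$. In $k((z^{\Gamma}))$ put
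\[y=\sum_{n\ \mathrm{odd}}\xi_n,\qquad y'=\sum_{n\ \mathrm{even}}\xi_n.\]
Then $y$ and $y'$ are algebraically independent over $F=k(z^{\Gamma})$. For $e,e'\in k$, the $F$-automorphism $\varphi$ of $K=F(y,y')$ given by $\varphi(y)=y+e$ and $\varphi(y')=y'+e'$ satisfies $v(\varphi(f)-f)>v(f)$ for all $f\in K^{\times}$.
\end{lemma}
\textbf{Proof.} Let $f(Y,Y')$ be a nonzero polynomial over $k[z^{\Gamma}]$. It is enough to show that $f(y+e,y'+e')$ is nonzero and that its leading term does not depend on $e$ and $e'$.

Let $A$ be the ring generated by the finitely many terms $\alpha z^{\gamma}$ occurring in the coefficients of $f$. Choose a finite subset $S$ of $A$ which is a transcendence basis of $k_0(A,\xi_1,\xi_2,\dots)$ over $k_0(\xi_1,\xi_2,\dots)$. There is an even integer $m$ such that $A$ is algebraic over $k_0(S,\xi_1,\dots,\xi_m)$. Then $\xi_{m+1}$ and $\xi_{m+2}$ are algebraically independent over $A'=A[\xi_1,\dots,\xi_m]$. As $A'$ is generated by single terms, it contains the leading term of each of its nonzero elements.

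Let $y_m$ and $y'_m$ be the sums of the terms of index at most $m$ in $y$ and $y'$. Write
\[f=\sum c_{ij}(Y-y_m)^i(Y'-y'_m)^j,\qquad c_{ij}\in A'.\]
Since the $\gamma_n$ are negative, the leading terms of $y+e-y_m$ and $y'+e'-y'_m$ are $\xi_{m+1}$ and $\xi_{m+2}$. Let $\ell_{ij}$ be the leading term of $c_{ij}$, when $c_{ij}\neq0$. Consider the sum of those products $\ell_{ij}\xi_{m+1}^i\xi_{m+2}^j$ whose value is least. It is nonzero by algebraic independence, so it is the leading term of $f(y+e,y'+e')$. \qed

\begin{theorem} \label{T:dense}
Let $\Gamma$ be a dense subgroup of $\mathbb{R}$ and $k_0$ a prime field. There exists a valued skew field $D$ with value group $\Gamma$, with $k_0\subseteq R$ and with commutative residue field, such that $\widehat{R}$ is not a bimodule. So $D$ has no spherically complete immediate extension. If $k_0=\mathbb{F}_{\ell}$, then $D$ has dimension $\ell^4$ over its center.
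\end{theorem}
\textbf{Proof.} Let $k=k_0(\alpha_1,\alpha_2,\dots)$ be purely transcendental, and let $(\gamma_n)$ be a strictly increasing sequence in $\Gamma$ with limit $0$. Then Lemma~\ref{L:series} applies. Let $G=\mathbb{Z}^2$, with basis $s,u$, act on $K=F(y,y')$ over $F$ by
\[s:(y,y')\mapsto(y+1,y'),\qquad u:(y,y')\mapsto(y,y'+1).\]
Let $D$ be the skew field of fractions of $K[G]$, valued by Lemma~\ref{L:group} with $\mu=0$. Its value group is $\Gamma$, the group $D^{\times}/(1+P)$ is abelian, and $s,u\in R^{\times}$. The partial sums $y_n,y'_n$ lie in the central subfield $F$, and they satisfy the hypothesis of Lemma~\ref{L:residue} with $\varepsilon_n=-\gamma_{n+1}$. Hence $\widehat{R}$ is not a bimodule.

If $k_0=\mathbb{F}_{\ell}$, then $G$ acts on $K$ through $(\mathbb{Z}/\ell\mathbb{Z})^2$. So $D$ is a crossed product of degree $\ell^2$ with center $F(y^{\ell}-y,y'^{\ell}-y',s^{\ell},u^{\ell})$. \qed

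\bigskip The skew field just constructed is the second Weyl skew field over $F$, since $s$ and $ys^{-1}$ have commutator $1$, and so do $u$ and $y'u^{-1}$. Neither divisibility of the value group nor a closure condition on the residue field removes the obstruction:

\begin{example} \label{E:real}
\textnormal{Let $k$ be any field of characteristic zero. Choose a $\mathbb{Q}$-subspace $\Gamma_0$ of $\mathbb{R}$ of codimension $2$, and an isomorphism $\mu$ from $G=\mathbb{Q}^2$ onto a complement of $\Gamma_0$. Take a $\mathbb{Q}$-linearly independent sequence $(\gamma_n)$ in $\Gamma_0$ which increases to $0$. Apply Lemma~\ref{L:series} to $\Gamma_0$ with $\xi_n=z^{\gamma_n}$, and let $G$ act on $K$ by translating $(y,y')$. The valued skew field $D$ given by Lemma~\ref{L:group} has value group $\mathbb{R}$. Each nonzero element of $K[G]$ is, up to an element of greater value, of the form $\alpha z^{\gamma}w$, where $\alpha\in k$ and the pair $(\gamma,w)$ is determined by the value. So the residue field of $D$ is $k$. By Lemma~\ref{L:residue}, $D$ has no spherically complete immediate extension.}
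\end{example}

\section{Two criteria on the value group} \label{S:criteria}

Now we can state the main results. In both theorems $\Gamma$ is a totally ordered abelian group. Each of them remains true, with the same proof, if we consider only the skew fields whose valuation ring contains a given prime field.

\begin{theorem} \label{T:immediate}
The following conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is cyclic.
\item Every maximal valued skew field with value group $\Gamma$ is spherically complete.
\item Every valued skew field with value group $\Gamma$ has a spherically complete immediate extension.
\item For every valued skew field with value group $\Gamma$, $\widehat{R}$ is a bimodule.
\end{enumerate}
\end{theorem}
\textbf{Proof.} $(1)\Rightarrow(2)$ The completion is an immediate extension, so a maximal skew field is complete. If $\Gamma$ is cyclic, a chain of balls either has a smallest member or has radii tending to infinity. In both cases it has a common point.

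$(2)\Rightarrow(3)$ follows from Lemma~\ref{L:exist}, and $(3)\Rightarrow(4)$ from Proposition~\ref{P:hull}.

$(4)\Rightarrow(1)$ By Theorem~\ref{T:nonarch}, $\Gamma$ is archimedean, so it is isomorphic to an ordered subgroup of $\mathbb{R}$. By Theorem~\ref{T:dense} this subgroup is not dense. Hence it is cyclic. \qed

\begin{theorem} \label{T:embedding}
The following conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is archimedean.
\item Every valued skew field with value group $\Gamma$ has a spherically complete extension.
\item For every valued skew field $D$ with value group $\Gamma$, and all $\alpha,\beta,e\in D$ with $v(\alpha)\ne v(\beta)$, the equation $\alpha x-x\beta=e$ has a solution in some extension of $D$.
\end{enumerate}
\end{theorem}
\textbf{Proof.} Assume $(1)$, and let $L$ be the extension given by Proposition~\ref{P:ultra}. Then $(2)$ holds. The map $x\mapsto\alpha x\beta^{-1}$ is contracting on $L$ if $v(\alpha)>v(\beta)$, and the map $x\mapsto\alpha^{-1}x\beta$ is contracting if $v(\alpha)<v(\beta)$. So $(3)$ follows from Lemma~\ref{L:fixed}. If $\Gamma$ is not archimedean, then $(2)$ and $(3)$ fail by Theorem~\ref{T:nonarch} and Remark~\ref{R:sylvester}. \qed

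\bigskip Recall that an ordered skew field has a \textbf{natural valuation}, whose ring consists of the elements bounded in absolute value by an integer. Its values are the archimedean classes, and its residue field embeds in $\mathbb{R}$. Every commutative ordered field embeds in a Hahn field over $\mathbb{R}$, and it is itself such a field, up to a factor set, if it has no proper ordered extension with the same archimedean classes. For skew fields even the spherical completeness implied by these statements fails.

\begin{corollary} \label{C:ordered}
The following assertions hold:
\begin{enumerate}
\item There is an ordered skew field which embeds in no ordered skew field that is spherically complete for its natural valuation. It contains elements $\alpha,\beta,e$, with $0<\alpha<1<\beta$, such that $\alpha x-x\beta=e$ has no solution in any ordered extension.
\item There is an ordered skew field which has no proper ordered extension with the same archimedean classes, and which is not spherically complete for its natural valuation.
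\end{enumerate}
\end{corollary}
\textbf{Proof.} $(1)$ We use the construction of Proposition~\ref{P:construction} with $k=\mathbb{Q}$. Order the monomials in the $X_w$ lexicographically, by means of the ordering of $W_2$. For a nonzero polynomial over $\mathbb{Q}[z^{\Gamma}]$, consider the terms with the least exponent of $z$, and among them the one with the greatest monomial. The sign of its coefficient defines an ordering of $K_0$ for which the valuation ring is convex. This ordering is preserved by $g$ and $W_2$, because translations of $W_2$ on either side are increasing. It is preserved by $a$, because $a$ does not change the terms with the least exponent of $z$. By Lemma~\ref{L:group}, $D$ is an ordered skew field in which
\[0<nt<g<1\qquad\text{and}\qquad 0<nt<h<1\qquad(n\geq1).\]

Let $L$ be an ordered extension of $D$. For $x>0$ in $L$ and $n\geq 1$ we get
\[0<gxg^{-1}t<xg^{-1}t<x/n,\]
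and similarly with $h$. So $\theta_g$ and $\theta_h$ are contracting for the natural valuation of $L$. By Lemmas~\ref{L:fixed} and~\ref{L:four}, $b\notin(1-\theta_g)L$, and $L$ is not spherically complete. We take $\alpha,\beta,e$ as in Remark~\ref{R:sylvester}.

$(2)$ Let $D$ be as in Example~\ref{E:real}, with $k=\mathbb{R}$. We order $K$ by the sign of the leading coefficient. This ordering is $G$-invariant by Lemma~\ref{L:series}, so it extends to $D$ by Lemma~\ref{L:group}. Let $L$ be a maximal immediate extension of $D$. Give each nonzero $x\in L$ the sign of any $d\in D$ with $v(x-d)>v(x)$. Then $L$ is an ordered skew field. Its valuation ring is convex with residue field $\mathbb{R}$, so $v$ is its natural valuation. An ordered extension of $L$ with the same archimedean classes also has residue field $\mathbb{R}$. Hence it is immediate, and equal to $L$. By Example~\ref{E:real}, $L$ is not spherically complete. \qed

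\begin{thebibliography}{99}

\bibitem{BrTo90} H.~H. Brungs and G.~T\"orner, Maximal immediate extensions are not necessarily maximally complete, \textit{J. Austral. Math. Soc. Ser. A} 49 (1990), 196--211.

\bibitem{Coh73} P.~M. Cohn, The range of derivations on a skew field and the equation $ax-xb=c$, \textit{J. Indian Math. Soc.} 37 (1973), 61--69.

\bibitem{Cou06} F.~Couchot, Pure-injective hulls of modules over valuation rings, arXiv:math/0411482.

\bibitem{Dia84} B.~Diarra, Ultraproduits ultram\'etriques de corps valu\'es, \textit{Ann. Sci. Univ. Clermont-Ferrand II Math.} 22 (1984), 1--37.

\bibitem{Fuc63} L.~Fuchs, \textit{Partially Ordered Algebraic Systems}, Pergamon Press, 1963.

\bibitem{Gra56} K.~A.~H. Gravett, Note on a result of Krull, \textit{Proc. Cambridge Philos. Soc.} 52 (1956), 379.

\bibitem{JeLe89} C.~U. Jensen and H.~Lenzing, \textit{Model Theoretic Algebra}, Gordon and Breach, 1989.

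\bibitem{Kap42} I.~Kaplansky, Maximal fields with valuations, \textit{Duke Math. J.} 9 (1942), 303--321.

\bibitem{Kru32} W.~Krull, Allgemeine Bewertungstheorie, \textit{J. Reine Angew. Math.} 167 (1932), 160--196.

\bibitem{Pri90} S.~Prie\ss-Crampe, Der Banachsche Fixpunktsatz f\"ur ultrametrische R\"aume, \textit{Results Math.} 18 (1990), 178--186.

\bibitem{Sch50} O.~F.~G. Schilling, \textit{The Theory of Valuations}, Mathematical Surveys 4, Amer. Math. Soc., 1950.

\bibitem{Sch03} E.~Sch\"orner, On maximal immediate extensions of valued division algebras, \textit{Forum Math.} 15 (2003), 123--134.

\bibitem{Sta63} J.~Stallings, A finitely presented group whose 3-dimensional integral homology is not finitely generated, \textit{Amer. J. Math.} 85 (1963), 541--543.

\bibitem{War69} R.~B. Warfield, Jr., Purity and algebraic compactness for modules, \textit{Pacific J. Math.} 28 (1969), 699--719.

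\bibitem{Weh26} F.~Wehrung, A note on similarity classes from atomic factorizations in domains, arXiv:2611.12297.

\end{thebibliography}
\end{document}
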